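\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\title[Automatic continuity of group extensions]{Ample generics, Cohen reals, and the automatic continuity of group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\inv}{^{-1}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
We study automatic continuity for extensions of Polish groups, that is, the question of whether an abstract extension of a Polish group by a Polish module must itself be a Polish group. We first show that for the infinite symmetric group $S_\infty$ and the homeomorphism group of the Cantor space the answer is positive if the module is countable, non-archimedean or unitary. We then prove that for arbitrary Polish modules the question is independent of ZFC. The answer is positive for both groups in the Cohen model, while under the continuum hypothesis every non-discrete Polish group has either a discontinuous homomorphism into a separable group or an extension that is not Polish. It is even independent of ZFC whether every abstract extension of $S_\infty$ by $c_0$ splits. Finally, we show in ZFC that a group with ample generics can have a non-Polish extension by $\Z/2$.
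\end{abstract}

\maketitle

\section{Introduction}

\subsection{Automatic continuity}
A Polish group $G$ has the {\it automatic continuity property} if every homomorphism from $G$ into a separable topological group is continuous. It has {\it ample generics} if, for each $n$, the diagonal conjugacy action of $G$ on $G^n$ has a comeager orbit, whose elements are then called {\it generic}. Building on Hodges et al. \cite{hhls}, Kechris and Rosendal \cite{kr} proved that the second property implies the first. This applies to $S_\infty$ and, by Kwiatkowska \cite{kw}, to the group $H(2^\N)$ of homeomorphisms of the Cantor space. Automatic continuity has since been established for many other groups (see Rosendal--Solecki \cite{rs}, Ben Yaacov--Berenstein--Melleray \cite{bbm}, Tsankov \cite{ts2} and Mann \cite{mann}). These results say that the algebraic structure of $G$ determines its topology, as far as homomorphisms can tell. We ask here whether it also determines the topology of the groups that are built from $G$ by extension.

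\subsection{Extensions}
A {\it Polish $G$-module} is an abelian Polish group $A$ with a continuous action of $G$ by automorphisms. An {\it extension} of $G$ by $A$ is an exact sequence of abstract groups
\[
0\longrightarrow A\longrightarrow E\stackrel{\pi}{\longrightarrow}G\longrightarrow 1
\]
in which conjugation induces the given action on $A$. No measurability of any kind is assumed. We call the extension {\it Polish} if $E$ has a Polish group topology that induces the given topology on $A$ and makes $\pi$ continuous. When $G$ has the automatic continuity property, there is at most one such topology (Lemma \ref{relative}).

Automatic continuity implies that all abstract $1$-cocycles $G\to A$ are continuous. The statement that all extensions are Polish is the corresponding statement in degree two. It says that the abstract cohomology group $H^2(G,A)$ contains only the topological extensions, which are the subject of Moore's cohomology theory \cite{moore}. For trivial actions, the question is related to known acyclicity theorems. In particular, de la Harpe and McDuff \cite{hm} proved that $S_\infty$ is acyclic, so all of its central extensions split. We know of no earlier result of this kind for arbitrary countable or Polish modules.

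\subsection{Countable and unitary kernels}
Recall that a Polish group is {\it non-archimedean} if its open subgroups form a neighborhood basis at the identity. Our first result is a theorem of ZFC.

\begin{thm}\label{zfc}
Let $G$ be $S_\infty$ or $H(2^\N)$, and let $A$ be either a non-archimedean Polish $G$-module or a separable Hilbert space with a unitary action of $G$. Then every extension of $G$ by $A$ is Polish.
\end{thm}

Actions of these groups on countable sets are automatically continuous. So any abstract group that maps onto $S_\infty$ or $H(2^\N)$ with countable abelian kernel is a Polish group in a canonical way.

\subsection{Arbitrary kernels}
For general modules the answer depends on set theory. By the {\it Cohen model} we mean any model obtained by adding $\aleph_2$ Cohen reals to a model of ZFC and the continuum hypothesis (CH). The main results of the paper are the following two theorems.

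\begin{thm}\label{cohen}
In the Cohen model, every extension of $S_\infty$ or $H(2^\N)$ by a Polish module is Polish.
\end{thm}

\begin{thm}\label{ch}
Assume {\rm CH}, and let $G$ be a non-discrete Polish group with the automatic continuity property. Then $G$ has an extension that is not Polish, whose kernel is a separable Banach space with an isometric action of $G$. If $G=S_\infty$, the kernel can be taken to be $c_0$, with the action that permutes the coordinates.
\end{thm}

We thus have:

\begin{cor}\label{indep}
Each of the following statements is independent of {\rm ZFC}.

(i) Every extension of $S_\infty$ by a Polish module is Polish.

(ii) Every extension of $H(2^\N)$ by a Polish module is Polish.

(iii) There is a non-discrete Polish group with the automatic continuity property, all of whose extensions by Polish modules are Polish.

(iv) Every extension of $S_\infty$ by $c_0$ splits.
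\end{cor}

Statement (iv) is purely algebraic, and may be compared with Shelah's solution \cite{shelah} of the Whitehead problem. As for methods, the closest precedents are the independence results on derived limits (Marde\v{s}i\'c--Prasolov \cite{mp}, Dow--Simon--Vaughan \cite{dsv}, Kamo \cite{kamo}) and on automorphisms of the Calkin algebra (Phillips--Weaver \cite{pw}, Farah \cite{farah}). The proof of Theorem \ref{ch} adapts the construction of coherent families under CH that is used there.

Most of our work goes into Theorem \ref{cohen}. We isolate a partition property of Cohen reals, and apply it to the commutators between lifts of three commuting copies of $S_\infty$. This splits the extension approximately over a subgroup that commutes with all three, up to errors that are almost central. These errors are removed by uniform acyclicity. An infinite repetition argument, in the style of Mather \cite{mather}, then transfers the splitting to subgroups of small support, and ample generics allow us to patch these splittings together.

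\subsection{Ample generics}
One might hope that, as for homomorphisms, ample generics alone would suffice for Theorem \ref{zfc}. They do not.

\begin{thm}\label{example}
There is a closed subgroup of $S_\infty$ with ample generics that has a central extension by $\Z/2$ which is not Polish.
\end{thm}

\section{Approximate splittings}\label{approx}

We write $A$ additively and $E$ multiplicatively. For $x\in E$ and $a\in A$, we put $x\cdot a=xax\inv=\pi(x)\cdot a$ and $(x-1)a=x\cdot a-a$. For $H\leq G$, let $E_H=\pi\inv(H)$. A {\it section over $H$} is a map $s\colon H\to E$ with $\pi\circ s={\rm id}$. Its {\it defects} are the elements $s(g)s(h)s(gh)\inv$ of $A$.

We use three facts from \cite{kr} about a Polish group $G$ with ample generics. First, it has the automatic continuity property (Theorem 6.24). Second, each of its elements is a commutator (\S 6.8). Third, if $G=\bigcup_{i\in\N}k_iA_i$, where $k_i\in G$ and the sets $A_i$ are symmetric, then some $A_i^{10}$ is a neighborhood of $1$ (Lemma 6.15). Taking $A_i=\pi(B_i\inv B_i)$, we obtain:

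\begin{lemma}\label{stein}
Suppose that $G$ has ample generics and that $\pi\colon E\to G$ is a surjective homomorphism. If $E=\bigcup_{i\in\N}B_i$, then $\pi((B_i\inv B_i)^{10})$ is a neighborhood of $1$ for some $i$.
\end{lemma}

Note also that ample generics pass to countable products and to quotients by closed normal subgroups.

\begin{lemma}\label{relative}
Let $G$ have the automatic continuity property, and let $E$ be a Polish extension of $G$ by $A$. Then any homomorphism $\varphi$ from $E$ into a Polish group that is continuous on $A$ is continuous.
\end{lemma}

\begin{proof}
Let $\tau$ be the topology of $E$, and let $\tau'$ be the group topology generated by $\tau$ and $\varphi$. It is second countable and agrees with $\tau$ on $A$. Given a $\tau'$-neighborhood $N$ of $1$, choose a $\tau$-neighborhood $O$ of $1$ with $O\inv O\cap A\subseteq N$. The quotient of $\tau'$ is a separable group topology on $G$. So, by automatic continuity, $V=\pi(N\cap O)$ is a neighborhood of $1$ in $G$. If $e\in O\cap\pi\inv(V)$, pick $e'\in N\cap O$ with $\pi(e')=\pi(e)$. Then $e'^{-1}e\in N$, and so $e\in N^2$. Thus $N^2$ is a $\tau$-neighborhood of $1$, and $\tau'=\tau$.
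\end{proof}

It will be convenient to work at one fixed precision in $A$ at a time.

\begin{defi}
Let $G$ be a non-archimedean Polish group. A {\em normed $G$-module} is a $G$-module $A$ with a $G$-invariant function $|\cdot|\colon A\to[0,\infty]$ such that $|0|=0$, $|-a|=|a|$, $|a+b|\leq|a|+|b|$, and

(N1) $A$ is a union of countably many sets of diameter at most $1$,

(N2) for each $a\in A$ there is an open subgroup $V\leq G$ with $|v\cdot a-a|\leq1$ for all $v\in V$.
\end{defi}

We fix a countable partition of $A$ as in (N1) and call its members {\it cells}. For $H\leq G$, let
\[
|a|_H=\tfrac12\sup_{h\in H}|h\cdot a-a|.
\]
Then $|a|_H\leq|a|$, and $|\cdot|_H$ makes $A$ a normed module for every closed subgroup that normalizes $H$.

{\it Throughout, $O(1)$ denotes a quantity bounded by an absolute constant.} It never depends on the group, the module or the extension. When $O(1)$ occurs in a hypothesis, the bound in the conclusion depends only on the bound in the hypothesis.

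An extension $E$ of $G$ by a normed module has a bi-invariant pseudometric, given by $d(x,y)=|xy\inv|$ if $\pi(x)=\pi(y)$, and $d(x,y)=\infty$ otherwise. We write $x\approx y$ for $d(x,y)=O(1)$. An {\it approximate splitting} over $H$ is a section $s$ over $H$ with $s(g)s(h)\approx s(gh)$ for all $g,h\in H$. It follows that $s(1)\approx1$ and $s(g\inv)\approx s(g)\inv$.

We say that $a\in A$ is {\it almost invariant} under $Y\subseteq G$ if $|y\cdot a-a|=O(1)$ for all $y\in Y$. Almost invariance under $Y$ and $Y'$ implies almost invariance under $Y\inv$ and $YY'$. By (N2), it also implies almost invariance under the closure of $Y$.

\begin{lemma}\label{rigid}
Let $G$ be a non-archimedean Polish group with ample generics, and let $s,s'$ be approximate splittings over $G$. Then $s(g)\approx s'(g)$ for all $g$ in some open subgroup of $G$.
\end{lemma}

\begin{proof}
Partition $G$ according to the cell containing $s'(g)s(g)\inv$. If $g,h$ lie in the same piece $B$, then $d(s'(g)\inv s'(h),s(g)\inv s(h))\leq1$. So $s\approx s'$ on $B\inv B$, and hence on $(B\inv B)^{10}$. Now apply Lemma \ref{stein}.
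\end{proof}

If $A$ is a Polish module for a non-archimedean Polish group $G$, then every neighborhood of $0$ contains a symmetric open neighborhood $U$ that is invariant under some open subgroup $V\leq G$. Let $|a|$ be the least $n$ such that $a$ is a sum of $n$ elements of $U$, or $\infty$ if there is no such $n$. This {\it word norm} of $U$ makes $A$ a normed $V$-module.

\begin{prop}\label{criterion}
Suppose that the open subgroups of $G$ with ample generics form a neighborhood basis at $1$, and let $E$ be an extension of $G$ by a Polish module $A$. Assume that for every neighborhood $U$ of $0$ in $A$ there is a section, over some open subgroup, whose defects lie in $U$. Then $E$ is Polish.
\end{prop}

\begin{proof}
Let $L$ be a sufficiently large absolute integer. Choose a basis $(U_k)$ of symmetric open neighborhoods of $0$, a decreasing basis $(V_k)$ of open subgroups with ample generics, and sections $s_k$ over $V_k$ such that:
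\begin{itemize}
\item $U_k$ is $V_k$-invariant and contains the defects of $s_k$,
\item $U_k$ contains all sums of $L$ elements of $U_{k+1}$.
\end{itemize}
Write $\approx_k$ for the relation $\approx$ given by the word norm of $U_k$. By Lemma \ref{rigid}, if $s$ is a section over an open subgroup with defects in $U_{k+1}$, then $s\approx_{k+1}s_{k+1}$ near the identity. Choose decreasing open subgroups $V_k'\leq V_{k+2}$ such that $s_{k+2}\approx_{k+1}s_{k+1}$ on $V'_k$, and put
\[
N_k=U_k\,s_{k+1}(V_k').
\]
As $s_{k+1}(1)$ is a defect of $s_{k+1}$, we have $1\in N_k$. If $x,y\in N_{k+1}$, then $x\inv y\approx_{k+1}s_{k+1}(\pi(x\inv y))$. So $N_{k+1}\inv N_{k+1}\subseteq N_k$, by the choice of $L$.

Now fix $e\in E$ and $k$, and choose $l$ with $e\cdot U_l\subseteq U_{k+1}$. The map
\[
s(g)=e\,s_{l+1}(\pi(e)\inv g\pi(e))\,e\inv
\]
is a section over an open subgroup with defects in $U_{k+1}$, so $s\approx_{k+1}s_{k+1}$ near the identity. For $m\geq l$ we have $N_m\subseteq N_l$ and $\pi(N_m)=V'_m$. It follows that $eN_me\inv\subseteq N_k$ for large $m$.

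Thus $(N_k)$ is a neighborhood basis at $1$ for a group topology on $E$. Since $N_k\cap A=U_k+s_{k+1}(1)$ and $\pi(N_k)=V'_k$, this topology is metrizable and induces the given topologies on $A$ and on $E/A=G$. A metrizable group with a closed Polish normal subgroup and Polish quotient is Polish.
\end{proof}

\section{Central extensions}

\subsection{Generic pairs}
We begin with a criterion for the splitting of central extensions. The last step of its proof is de Bruijn's argument \cite{db} for almost additive functions.

\begin{prop}\label{central}
Let $G$ be a Polish group with ample generics in which the centralizer of a generic element is perfect. Then every central extension of $G$ splits. Hence $H_1(G,\Z)=H_2(G,\Z)=0$.
\end{prop}

\begin{proof}
Let $E$ be a central extension with kernel $A$. Let $C$ be the comeager conjugacy class of $G$, and fix $x\in E$ with $\pi(x)\in C$. The map $\pi(y)\mapsto yxy\inv x\inv$ is a homomorphism from the centralizer of $\pi(x)$ into $A$, so it is trivial. Therefore $s(\pi(yxy\inv))=yxy\inv$ defines a conjugation equivariant map $s\colon C\to E$.

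If $(g,h)$ is a generic pair, then $g,h,gh\in C$. As generic pairs are conjugate, $s(g)s(h)s(gh)\inv$ has the same value $a$ on all of them. Replacing $s$ by $a\inv s$, we may assume that $s(g)s(h)=s(gh)$ for all generic pairs.

Now let $g\in G$ be arbitrary. For comeager many $(h,k)$, both $(gh,h\inv k)$ and $(h,h\inv k)$ are generic, and then
\[
s(gk)s(k)\inv=s(gh)s(h)\inv.
\]
By the Kuratowski--Ulam Theorem, $k\mapsto s(gk)s(k)\inv$ has a constant value $t(g)$ on a comeager set. Clearly $\pi(t(g))=g$. For comeager many $k$,
\[
t(gg')=s(gg'k)s(g'k)\inv s(g'k)s(k)\inv=t(g)t(g'),
\]
so $t$ is a splitting. Finally, $G$ is perfect, and $H_2(G,\Z)=0$ by the universal coefficient theorem.
\end{proof}

For a group $P$ and a countably infinite set $I$, let $P\wr\Sym(I)=P^I\rtimes\Sym(I)$. {\it Every element of this group is a product of two commutators.} Indeed, elements of $\Sym(I)$ are commutators. And if $I=\Z$ and $f\in P^\Z$, we can solve $f(n)=f'(n)f'(n-1)\inv$ recursively, which expresses $f$ as the commutator of $f'$ with the shift.

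A generic element of $S_\infty$ has no infinite cycles and infinitely many cycles of each finite length. Its centralizer is therefore $\prod_{n\geq1}(\Z/n)\wr S_\infty$. So Proposition \ref{central} applies to $S_\infty$, where it recovers part of \cite{hm}, and also to $S_\infty^\N$.

Some hypothesis on the centralizer is needed, as we now show.

\begin{proof}[Proof of Theorem \ref{example}]
Let $L=(\Z/2)\wr S_\infty$, viewed as the centralizer of a fixed point free involution $z$ of $\N$. An element of $L^n$ gives an action of $F_n\times\langle z\rangle$ on $\N$, where $F_n$ is the free group. Consider the actions whose orbits are all finite and in which every finite transitive action without $z$-fixed points occurs infinitely often. They form a single conjugacy class, which is $G_\delta$. It is dense, since finitely many finite partial injections commuting with $z$ extend to permutations, commuting with $z$, of a finite $z$-invariant set. So $L$ has ample generics.

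Let $Z=\langle z\rangle^\N\leq L^\N$ and $G=L^\N/Z$. Then $G$ is non-archimedean, so it is isomorphic to a closed subgroup of $S_\infty$, and it has ample generics. Choose a discontinuous homomorphism $\chi\colon Z\to\Z/2$. The group $E=L^\N/\ker\chi$ is a central extension of $G$ by $\Z/2$. If it were Polish, the quotient map $L^\N\to E$ would be continuous, since $L^\N$ has ample generics. But then $\chi$ would be continuous.
\end{proof}

\subsection{Almost central defects}
Let $\cP$ be the class consisting of $S_\infty$ and the groups $H(2^\N)^m$, $m\geq1$. All of these have ample generics. The open subgroups of $S_\infty$, or of $H(2^\N)$, that are isomorphic to members of $\cP$ form a neighborhood basis at $1$.

A {\it standard copy} in $S_\infty$ is a subgroup $\Sym(X)$, where $X\subseteq\N$ is infinite. A standard copy in $H(2^\N)^m$ is a subgroup $\prod_{i\leq m}H(X_i)$, where the $X_i$ are non-empty clopen sets. Thus a standard copy in $P\in\cP$ is isomorphic to $P$, and every open subgroup of $P$ contains one.

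\begin{lemma}\label{acyclic}
Let $E$ be an extension of $P\in\cP$ by a normed module, and let $s$ be a section over $P$ whose defects are almost invariant under $P$. Then there are a standard copy $P'$ and an approximate splitting $s'$ over $P'$ such that each $s'(g)s(g)\inv$ is a sum of $O(1)$ defects of $s$ and their negatives. If $P=S_\infty$, we can take $P'=P$.
\end{lemma}

\begin{proof}
We use the bar complex with coefficients in $\Z$, and measure chains by their $\ell^1$-norm. Suppose that $L$ is a group with $H_q(L^\N,\Z)=0$. Then for every $N$ there is a $K$ such that each $q$-cycle of $L$ of norm at most $N$ bounds a chain of norm at most $K$. For otherwise there is a sequence of such cycles whose filling norms tend to infinity. Passing to a subsequence, we may assume that they have the same number of terms, the same signs and the same pattern of equalities among their faces. They are then the coordinates of a single cycle of $L^\N$. This cycle bounds a chain, whose coordinates are fillings of bounded norm, a contradiction. The same $K$ works for all retracts of $L$.

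For $q=1,2$, this applies to $L=S_\infty$, by Proposition \ref{central}. Next let $H_*$ be the group of homeomorphisms of $2^\N$ that are the identity near a fixed point $*$. A finitely generated subgroup $\Gamma\leq H_*$ is supported on a non-empty clopen set $Y$ with $*\notin Y$. Identify a larger clopen set that avoids $*$ with the one-point compactification of $Y\times\Z$, so that $Y=Y\times\{0\}$. Let $\psi(g)$ act as $g$ on each $Y\times\{n\}$ with $n\geq1$, and let $u$ be the shift $n\mapsto n-1$. Then $\psi\colon\Gamma\to H_*$ is a homomorphism, and $g=u\psi(g)u\inv\psi(g)\inv$ for $g\in\Gamma$. A group in which every finitely generated subgroup has such a pair $(\psi,u)$ is called {\it binate}. Binate groups are acyclic (Varadarajan \cite{var}, Berrick \cite{ber}), and products of binate groups are binate (see also \cite{fmn}). So the preceding paragraph applies to $L=H_*^\N$, and gives bounds for $H_*^m$ that do not depend on $m$.

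Now let $L=S_\infty$ if $P=S_\infty$, and $L=H_*^m$ if $P=H(2^\N)^m$. In either case $L$ contains a standard copy. Extend $c(g,h)=s(g)s(h)s(gh)\inv$ linearly to $2$-chains. By the cocycle identity
\[
g\cdot c(h,k)-c(gh,k)+c(g,hk)-c(g,h)=0
\]
and almost invariance, $|c(\partial[g|h|k])|=O(1)$. For $g\in L$, choose a $2$-chain $x_g$ of $L$ of norm $O(1)$ with $\partial x_g=[g]$, and put $b(g)=c(x_g)$. The chain $[g|h]-x_g-x_h+x_{gh}$ is a cycle of norm $O(1)$, so it bounds a chain of norm $O(1)$. Hence
\[
|c(g,h)-b(g)-b(h)+b(gh)|=O(1).
\]
Since $b(h)$ is almost invariant, $s'(g)=b(g)\inv s(g)$ is an approximate splitting over $L$.
\end{proof}

\section{A partition property of Cohen reals}

The only property of the Cohen model that we need is the following.

\medskip
$(\star)$ {\it For every $f\colon\N^\N\times\N^\N\to\N$ there are a non-meager set $Z\subseteq\N^\N$, a non-empty open set $O\subseteq\N^\N$ and $k\in\N$ such that, for all $z,z'\in Z$, the set
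\[
\{s\in O: f(z,s)=f(z',s)=k\}
\]
is dense in $O$.}
\medskip

This is a variant of the partition principles of Lambie-Hanson and Zucker \cite{lz}. Its proof is a $\Delta$-system argument of the kind used there and in \cite{kamo}. For the facts about forcing, see Kunen \cite{kunen}.

\begin{prop}\label{star}
The statement $(\star)$ holds in the Cohen model.
\end{prop}

\begin{proof}
Assume CH in the ground model. The conditions are the finite partial functions from $\omega_2$ to $\N^{<\N}$, ordered by coordinatewise extension, and we write $c_\alpha$, $\alpha<\omega_2$, for the generic reals. Let $\dot f$ be a name for a function as in $(\star)$, and let $p$ be a condition.

For $\omega_1\leq\alpha<\omega_2$ and $\beta<\omega_1$, choose a condition $p_{\alpha\beta}\leq p$ that has $\beta$ in its domain and decides $\dot f(c_\alpha,c_\beta)$. Fix $\alpha$. By the $\Delta$-system lemma, there are distinct ordinals $\beta_{\alpha,n}$, $n\in\N$, such that the conditions $p_\alpha^n=p_{\alpha\beta_{\alpha,n}}$ satisfy:
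\begin{itemize}
\item their domains form a $\Delta$-system whose root contains no $\beta_{\alpha,n}$,
\item they have the same restriction $r_\alpha$ to the root,
\item the value $k_\alpha$ decided by $p_\alpha^n$, and the sequence $t_\alpha=p_\alpha^n(\beta_{\alpha,n})$, do not depend on $n$.
\end{itemize}
By CH, there is a set $J$ of $\aleph_2$ many $\alpha$ for which the countable sets $\bigcup_n{\rm dom}(p_\alpha^n)$ form a $\Delta$-system, say with root $D$. Using CH again, we may assume that
\[
k_\alpha=k,\qquad t_\alpha=t,\qquad \beta_{\alpha,n}=\beta_n,
\]
and that $p_\alpha^n\restriction D$ does not depend on $\alpha\in J$. Then $r=r_\alpha\restriction D$ does not depend on $\alpha\in J$ either, and $r\leq p$.

We claim that $r$ forces the conclusion of $(\star)$ with this $k$, with $O$ the set of extensions of $t$, and with $Z$ the set of all $c_\alpha$ such that $\alpha\in J$ and $r_\alpha$ is in the generic filter. The domains of the $r_\alpha$ are disjoint outside of $D$, so $r$ forces that $Z$ is uncountable. Every meager set in the extension contains only countably many $c_\alpha$, so $Z$ is non-meager.

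Finally, suppose that $\alpha,\alpha'\in J$, that $q\leq r_\alpha,r_{\alpha'}$, and that $t'\in\N^{<\N}$ extends $t$. For large $n$, the domain of $q$ meets the domains of $p_\alpha^n$ and $p_{\alpha'}^n$ only inside their respective roots, and does not contain $\beta_n$. Moreover, $p_\alpha^n$ and $p_{\alpha'}^n$ agree on their common domain. So the three conditions have a common extension with value $t'$ at $\beta_n$. It forces that $c_{\beta_n}$ extends $t'$ and that $\dot f(c_\alpha,c_{\beta_n})=\dot f(c_{\alpha'},c_{\beta_n})=k$. The required density follows.
\end{proof}

\section{Extensions of wreath products}

To prove Theorems \ref{zfc} and \ref{cohen} at the same time, we make the following definition.

\begin{defi}
A normed module is {\em admissible} if one of the following holds:

(i) its norm takes only the values $0$ and $\infty$,

(ii) it is a continuous unitary representation with its Hilbert norm,

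(iii) the statement $(\star)$ is true.
\end{defi}

Thus, under $(\star)$, every normed module is admissible.

\subsection{Three commuting subgroups}
Let $P\in\cP$ and $W=P\wr\Sym(I)$. Identify $I$ with $\N^3$, and let $Q,R,S\leq\Sym(I)$ be the copies of $S_\infty$ that act on the first, second and third coordinate, respectively. They commute with each other. Recall that if $U$ is an open subgroup of $S_\infty$, then $S_\infty=UFU$ for some finite set $F$.

\begin{lemma}\label{mautner}
Let $a$ be an element of a normed $W$-module.

(i) If $a$ is almost invariant under one of $Q,R,S$, then $|a|_W=O(1)$.

(ii) If $|(q-1)(r-1)(s-1)a|=O(1)$ for all $q\in Q$, $r\in R$ and $s\in S$, then $|a|_W=O(1)$.
\end{lemma}

\begin{proof}
(i) For finite $C\subseteq I$, let $W_C=P\wr\Sym(I\setminus C)$. This is the pointwise stabilizer of $P\times C$ in the natural action of $W$ on $P\times I$. By (N2), $a$ is almost invariant under some $W_C$. The given group contains an element that moves $C$ to a set $D$ disjoint from $C$. So $a$ is almost invariant under $W_D$ as well.

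It remains to see that $W=W_CW_DW_C$. Given $w\in W$, choose $u\in W_C$ such that $u\inv w(C)$ is disjoint from $D$. There is then a $v\in W_D$ that agrees with $u\inv w$ on $P\times C$, and $v\inv u\inv w\in W_C$.

(ii) Suppose first that $|(g-1)(h-1)b|=O(1)$ for all $g,h\in W$. By conjugation, the same holds for all translates of $b$. With $b'=g\inv h\inv\cdot b$, we have
\[
(ghg\inv h\inv-1)b=(g-1)(h-1)b'-(h-1)(g-1)b'.
\]
As every element of $W$ is a product of two commutators, $|b|_W=O(1)$. Combining this with (i) for the norm $|\cdot|_W$, we see that
\begin{equation}\label{peel}
\text{if $|(r-1)b|_W=O(1)$ for all $r\in R$, then $|b|_W=O(1)$,}
\end{equation}
and similarly for $S$. Now (i) gives $|(r-1)(s-1)a|_W=O(1)$. Two applications of (\ref{peel}) finish the proof.
\end{proof}

If $x,y\in E$ have commuting images under $\pi$, put $\br xy=xyx\inv y\inv\in A$. Then $\br yx=-\br xy$, and $\br ay=a-y\cdot a$ for $a\in A$. Moreover,
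\begin{equation}\label{cocycle}
\br{xx'}y=\br xy+x\cdot\br{x'}y,\qquad
\br{x\inv x'}y=x\inv\cdot(\br{x'}y-\br xy).
\end{equation}
So, for any norm that is invariant under the elements involved, the norm of $\br xy$ is subadditive and invariant under inversion in each variable. If $x,y,z$ have pairwise commuting images, we can reorder $xyz$ into $zyx$ in two ways. This gives
\[
\br xy+y\cdot\br xz+\br yz=x\cdot\br yz+\br xz+z\cdot\br xy,
\]
that is,
\begin{equation}\label{jacobi}
(x-1)\br yz+(y-1)\br zx+(z-1)\br xy=0.
\end{equation}

The next lemma is the only place where admissibility is used.

\begin{lemma}\label{key}
Let $G$ be a non-archimedean Polish group that contains $W$ as a closed subgroup. Let $T\leq G$ be a closed subgroup that has ample generics and commutes with $\Sym(I)$. Let $E$ be an extension of $G$ by an admissible normed module. Then there is a section over an open subgroup of $T$ whose defects are almost invariant under $W$.
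\end{lemma}

\begin{proof}
Fix a lift $\hat g\in E$ of each $g\in G$.

Suppose first that the module is of type (i) or (ii). Then there is a finite set $F\subseteq Q$ such that almost invariance under $F$ implies almost invariance under $Q$. In case (i), take generators of a dense subgroup. In case (ii), use the theorem of Tsankov \cite{ts1} that $S_\infty$ has a finite Kazhdan set: there are a finite $F$ and $\kappa>0$ such that, in every continuous unitary representation, $\max_{q\in F}\|q\cdot a-a\|\geq\kappa\|a\|$ whenever $a$ is orthogonal to the invariant vectors. Partition $E_T$ according to the cells containing $\br e{\hat q}$, $q\in F$. Lemma \ref{stein} gives a piece $B$ and a section over an open subgroup of $T$ with values in $(B\inv B)^{10}$. Its defects lie in $(B\inv B)^{30}$, so by (\ref{cocycle}) they are almost invariant under $F$. Lemma \ref{mautner}(i) finishes the proof in these cases.

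Now assume $(\star)$. Call a subset of $E_Q$, or of $E_R$, {\it large} if its image is non-meager in $Q$, respectively $R$. If $\cD\subseteq E_Q$ is large, the closure of $\pi(\cD\inv\cD)$ contains an open subgroup of $Q$. Moreover, if the images of $z_1,\dots,z_n\in E$ commute with $Q$, then
\begin{equation}\label{refine}
\{x\in\cD\inv\cD:|\br x{z_i}|\leq1\text{ for all }i\leq n\}\quad\text{is large.}
\end{equation}
Indeed, there is a large $\cD'\subseteq\cD$ on which each $\br x{z_i}$ stays in one cell, and by (\ref{cocycle}) the set in question contains $\cD'^{-1}\cD'$. The same remarks apply to $R$.

\medskip
{\bf Claim 1.} {\it There are large sets $\cD\subseteq E_Q$ and $\cY\subseteq E_R$ such that $|\br xy|_S=O(1)$ for all $x\in\cD$ and $y\in\cY$. Moreover, we can arrange that $\pi(\cY)$ is dense in $R$, and that the closure of $\pi(\cD)$ contains an open subgroup $Q_0$ of $Q$.}
\medskip

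The spaces $Q\times R$ and $S$ are homeomorphic to $\N^\N$. Color $((q,r),s)$ by the pair of cells containing $\br{\hat q}{\hat s}$ and $\br{\hat r}{\hat s}$. Let $Z\subseteq Q\times R$, $O\subseteq S$ and the pair of cells $(A_1,A_2)$ be given by $(\star)$. The sets
\[
\cD=\{\hat q:(q,r)\in Z\text{ for some }r\},\qquad
\cY=\{\hat r:(q,r)\in Z\text{ for some }q\}
\]
are large. For $x\in\cD$ and $y\in\cY$, the elements $s$ with $\br x{\hat s}\in A_1$ and $\br y{\hat s}\in A_2$ are dense in $O$. By (\ref{jacobi}),
\begin{equation}\label{third}
(s-1)\br xy=(y-1)\br x{\hat s}-(x-1)\br y{\hat s}.
\end{equation}
So for any two such elements $s,s'$, we have $|s\cdot\br xy-s'\cdot\br xy|\leq4$. Fixing an open subgroup $S_0\subseteq O\inv O$ of $S$, we conclude that $|\br xy|_{S_0}=O(1)$ for all $x\in\cD$ and $y\in\cY$.

Write $S=S_0FS_0$ with $F$ finite. Using (\ref{refine}), replace $\cD$ and $\cY$ by large subsets of $\cD\inv\cD$ and $\cY\inv\cY$ on which $|\br x{\hat s}|\leq1$ and $|\br y{\hat s}|\leq1$ for $s\in F$. By (\ref{cocycle}), $\br xy$ is still almost invariant under $S_0$. By (\ref{third}), it is now almost invariant under $F$ as well. Hence $|\br xy|_S=O(1)$.

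The closure of $\pi(\cY\inv\cY)$ contains an open subgroup $R_0$ of $R$. Write $R=R_0F'R_0$ with $F'$ finite. Use (\ref{refine}) again to arrange that $|\br x{\hat r}|\leq1$ for $x\in\cD$ and $r\in F'$. Finally, replace $\cD$ by $\cD\inv\cD$, and $\cY$ by $\cY\inv\cY\{\hat r:r\in F'\}\cY\inv\cY$. By (\ref{cocycle}), these sets satisfy Claim 1.

\medskip
Let $\|a\|=\frac12\sup_{r\in R}|(r-1)a|_S$. This norm is invariant under $T$ and $Q$, and $\|a\|\leq|a|$. Fix a countable basis of open subgroups of $Q$.

\medskip
{\bf Claim 2.} {\it For every $e\in E_T$ there is a basic open subgroup $Q_e\leq Q_0$ such that $\|\br ex\|=O(1)$ for all $x\in\cD$ with $\pi(x)\in Q_e$.}
\medskip

For $y\in\cY$, choose by (N2) a basic open subgroup $U_y\leq Q$ such that $|(q-1)\br ye|\leq1$ for $q\in U_y$. By (\ref{jacobi}),
\[
(y-1)\br ex=-(e-1)\br xy-(x-1)\br ye.
\]
So by Claim 1,
\begin{equation}\label{local}
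|(y-1)\br ex|_S=O(1)\quad\text{if } x\in\cD\text{ and }\pi(x)\in U_y.
\end{equation}
There is a large $\cY'\subseteq\cY$ on which $U_y$ has a constant value $U$. The closure of $\pi(\cY'^{-1}\cY')$ contains an open subgroup $R_1$ of $R$. As $\pi(\cY)$ is dense, there is a finite $F''\subseteq\cY$ with $R=R_1\pi(F'')R_1$. Choose
\[
Q_e\leq Q_0\cap U\cap\bigcap_{y\in F''}U_y.
\]
Let $x\in\cD$ with $\pi(x)\in Q_e$. By (\ref{local}), $\br ex$ is almost invariant for the norm $|\cdot|_S$ under $\pi(\cY')$ and $\pi(F'')$. It is therefore almost invariant for this norm under $R_1$, and so under $R$. This proves Claim 2.

\medskip
For each basic open subgroup $U\leq Q$, fix a finite set $F_U$ with $Q=UF_UU$. Partition $E_T$ according to the subgroup $Q_e$ and the cells containing $\br e{\hat q}$, $q\in F_{Q_e}$. By Lemma \ref{stein}, there are a piece $B$, say with $Q_e=U$ on $B$, and a section over an open subgroup of $T$ with values in $(B\inv B)^{10}$.

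Let $a\in(B\inv B)^{30}$ be one of its defects. By Claim 2 and (\ref{cocycle}), we have $\|a-x\cdot a\|=\|\br ax\|=O(1)$, both for $x\in\cD$ with $\pi(x)\in U$ and for $x=\hat q$ with $q\in F_U$. Since $\pi(\cD)\cap U$ is dense in $U$, it follows that $\|(q-1)a\|=O(1)$ for all $q\in Q$. By Lemma \ref{mautner}(ii), $|a|_W=O(1)$.
\end{proof}

\subsection{Splitting over one coordinate}
Now let $G=P\wr\Sym(\N)$, where $P\in\cP$. We define three embeddings of $P$ into $P^\N\leq G$:
\[
\iota(g)=(g,1,1,\dots),\qquad \delta(g)=(g,g,g,\dots),\qquad \delta'(g)=(1,g,g,\dots).
\]

\begin{prop}\label{coordinate}
Let $E$ be an extension of $P\wr\Sym(\N)$ by an admissible normed module. Then there is an approximate splitting over $\iota(P')$, for some standard copy $P'\leq P$.
\end{prop}

\begin{proof}
We will shrink the standard copy $P'$ finitely many times.

First apply Lemma \ref{key} with $T=\delta(P)$ and $W=G$, and then Lemma \ref{acyclic}. This gives $P'$ and a map $\alpha\colon P'\to E$ with
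\[
\pi\circ\alpha=\delta,\qquad\alpha(g)\alpha(h)\approx\alpha(gh).
\]

Next apply Lemma \ref{key} with $T=\iota(P)\delta'(P)\cong P\times P$ and $W=P\wr\Sym(\N\setminus\{0\})$. Note that $T$ contains $\delta(P)$ and normalizes $W$. Write $\sim$ for the relation $\approx$ given on $E_T$ by the norm $|\cdot|_W$. We get a section $\sigma$ over an open subgroup of $T$, with $\sigma(t)\sigma(t')\sim\sigma(tt')$. We may assume that its domain contains $\iota(P')\delta'(P')$. Since $\delta'(P)\leq W$, Lemma \ref{acyclic} applies to $\sigma\circ\delta'$. After shrinking $P'$, it gives a map $\beta\colon P'\to E$ with
\[
\beta(g)\sim\sigma(\delta'(g)),\qquad\beta(g)\beta(h)\approx\beta(gh).
\]
By Lemma \ref{rigid} for the norm $|\cdot|_W$, we may also assume that $\alpha(g)\sim\sigma(\delta(g))$ for $g\in P'$.

We claim that for $g,h\in P'$,
\begin{equation}\label{conj}
\alpha(g)\beta(h)\alpha(g)\inv\approx\beta(ghg\inv).
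\end{equation}
Fix $g$, and call the two sides $\varphi_1(h)$ and $\varphi_2(h)$. Since $\delta(g)\delta'(h)\delta(g)\inv=\delta'(ghg\inv)$, comparison with $\sigma$ shows that $\varphi_1(h)\sim\varphi_2(h)$. So $\varphi_1(h)=a_h\varphi_2(h)$, where $a_hx\approx xa_h$ for all $x\in E_W$. Write $h$ as a commutator $[h_1,h_2]$ in $P'$. Both $\varphi_i$ are multiplicative up to $\approx$ and take values in $E_W$. Hence
\[
\varphi_1(h)\approx[a_{h_1}\varphi_2(h_1),a_{h_2}\varphi_2(h_2)]\approx[\varphi_2(h_1),\varphi_2(h_2)]\approx\varphi_2(h),
\]
which proves (\ref{conj}).

Finally, put $s(g)=\alpha(g)\beta(g)\inv$, so that $\pi(s(g))=\iota(g)$. By (\ref{conj}),
\begin{align*}
s(g)s(h)&=\alpha(g)\alpha(h)\,\big(\alpha(h)\inv\beta(g)\inv\alpha(h)\big)\,\beta(h)\inv\\
&\approx\alpha(gh)\,\beta(h\inv g\inv h)\,\beta(h\inv)\approx s(gh).\qedhere
\end{align*}
\end{proof}

\section{Permutations and homeomorphisms of the Cantor space}

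\subsection{Patching}
We can now pass from subgroups of small support to open subgroups.

\begin{thm}\label{main}
Let $E$ be an extension of $P\in\cP$ by an admissible normed module. Then there is an approximate splitting over an open subgroup of $P$.
\end{thm}

\begin{proof}
{\it The case $P=H(2^\N)^m$.} The one-point compactification of $2^\N\times\N$ is a Cantor space. This gives a continuous embedding of $P\wr\Sym(\N)$ into $P$. By Proposition \ref{coordinate}, there is an approximate splitting $s_1$ over a subgroup $P_1=\prod_iH(X_i)$, where the $X_i$ are non-empty proper clopen sets. The subgroup $P_2=\prod_iH(2^\N\setminus X_i)$ is conjugate to $P_1$, so it too has an approximate splitting $s_2$. The product $P_1P_2\cong P_1\times P_2$ is open in $P$.

For $g\in P_1$, the map $h\mapsto s_1(g)s_2(h)s_1(g)\inv$ is an approximate splitting over $P_2$. By Lemma \ref{rigid}, we therefore have
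\begin{equation}\label{commute}
s_1(g)s_2(h)\approx s_2(h)s_1(g)
\end{equation}
for all $h$ in some basic open subgroup $U_g\leq P_2$. Partition $P_1$ according to $U_g$ and apply Lemma \ref{stein}. Since $s_1$ is an approximate splitting, this gives open subgroups $U_1\leq P_1$ and $U_2\leq P_2$ such that (\ref{commute}) holds for all $g\in U_1$ and $h\in U_2$. Then $gh\mapsto s_1(g)s_2(h)$ is an approximate splitting over $U_1U_2$.

\medskip
{\it The case $P=S_\infty$.} A {\it moiety} is an infinite, coinfinite subset of $\N$. The group $S_\infty\wr\Sym(\N)$ acts on $\N\times\N$, and all moieties are conjugate. So Proposition \ref{coordinate} gives an approximate splitting $s_X$ over $\Sym(X)$ for every moiety $X$.

For finite $C\subseteq\N$, let $J_C$ be the set of finitely supported permutations $\tau$ that fix $C$ pointwise and satisfy $\tau^2=1$. Partition $\N$ into three infinite sets, and let $Y_1,Y_2,Y_3$ be their complements. Every transposition is supported in some $Y_i$. So we can write each $\tau\in J_\emptyset$ as $\tau_1\tau_2\tau_3$, where $\tau_i$ is supported in $Y_i\cap{\rm supp}(\tau)$. Fix such decompositions, and put
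\[
\lambda(\tau)=s_{Y_1}(\tau_1)s_{Y_2}(\tau_2)s_{Y_3}(\tau_3).
\]

\medskip
{\bf Claim 1.} {\it For every moiety $X$ there is a finite $C$ such that $\lambda(\tau)\approx s_X(\tau)$ for all $\tau\in J_C\cap\Sym(X)$.}
\medskip

If $X\cap Y_i$ is infinite, Lemma \ref{rigid} gives a finite $C_i$ with $s_X\approx s_{Y_i}$ on $\Sym((X\cap Y_i)\setminus C_i)$. If it is finite, take $C_i=X\cap Y_i$. Then $C=C_1\cup C_2\cup C_3$ works.

\medskip
{\bf Claim 2.} {\it For every $e\in E$, with $g=\pi(e)$, there is a finite $C_e$ such that}
\begin{equation}\label{equiv}
e\lambda(\tau)e\inv\approx\lambda(g\tau g\inv)\quad\text{for all }\tau\in J_{C_e}.
\end{equation}

Let $X$ be a moiety. Conjugating $s_X$ by $e$ gives an approximate splitting over $\Sym(gX)$. So by Claim 1 and Lemma \ref{rigid}, there is a finite $C$ such that, for $\tau\in J_C\cap\Sym(X)$,
\[
e\lambda(\tau)e\inv\approx es_X(\tau)e\inv\approx s_{gX}(g\tau g\inv)\approx\lambda(g\tau g\inv).
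\]
Let $K$ be the resulting absolute bound on the distance between the two ends. If Claim 2 failed for this $K$, we could choose infinitely many counterexamples $\tau_n\neq1$ with pairwise disjoint supports. Then $X=\bigcup_n{\rm supp}(\tau_{2n})$ is a moiety, and $\tau_{2n}\in J_C\cap\Sym(X)$ for large $n$. This is a contradiction.

\medskip
Partition $E$ according to $C_e$ and $\pi(e)\restriction C_e$. Let $B$ be a piece, with $C_e=C$ on $B$. If $e,e'\in B$ and $w=e\inv e'$, then $k=\pi(w)$ fixes $C$ pointwise, so it normalizes $J_C$. Applying (\ref{equiv}) to $(e',\tau)$ and to $(e,k\tau k\inv)$, we get
\[
w\lambda(\tau)w\inv\approx\lambda(k\tau k\inv)\quad\text{for all }\tau\in J_C.
\]
The same then holds for all $w\in(B\inv B)^{30}$.

By Lemma \ref{stein}, for a suitable piece $B$ there is a section with values in $(B\inv B)^{10}$ over an open subgroup $V=\Sym(\N\setminus C')$, where $C'\supseteq C$. Its defects $a$ satisfy $a\lambda(\tau)a\inv\approx\lambda(\tau)$ for $\tau\in J_C$, which means that they are almost invariant under $J_C$. Every finite permutation is a product of two involutions, so $J_CJ_C$ is dense in $\Sym(\N\setminus C)$. The defects are therefore almost invariant under $V$, and Lemma \ref{acyclic} gives an approximate splitting over $V$.
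\end{proof}

\begin{proof}[Proof of Theorems \ref{zfc} and \ref{cohen}]
We verify the hypothesis of Proposition \ref{criterion}. Let $K\in\N$ be the absolute bound on the defects in Theorem \ref{main}, and let $U$ be a neighborhood of $0$ in $A$. It suffices to find an open subgroup $V\leq G$ that is isomorphic to a member of $\cP$, and an admissible $V$-invariant norm whose ball of radius $K$ lies in $U$.

If $A$ is non-archimedean, then $U$ contains an open subgroup that is invariant under some such $V$. Let the norm be $0$ on this subgroup and $\infty$ elsewhere. If $A$ is unitary, the action is automatically continuous, and we take a large multiple of the Hilbert norm. This proves Theorem \ref{zfc}.

For Theorem \ref{cohen}, take the word norm of a $V$-invariant symmetric neighborhood whose $K$-fold sum lies in $U$. It is admissible by Proposition \ref{star}.
\end{proof}

\subsection{Extensions by $c_0$}
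For the module $c_0$, we can go from approximate splittings to exact ones.

\begin{prop}\label{split}
If $(\star)$ holds, then every extension of $S_\infty$ by $c_0$ splits.
\end{prop}

\begin{proof}
The module $\R^\N$ is coinduced from the trivial module $\R$ of a point stabilizer. So $H^2(S_\infty,\R^\N)=0$, by Shapiro's Lemma and Proposition \ref{central}. It follows that the extension has the form
\[
E=\{(b,g)\in\R^\N\rtimes S_\infty: b+c_0=z(g)\}
\]
for a cocycle $z\colon S_\infty\to\R^\N/c_0$. Let $\|b\|_*=\limsup_n|b(n)|\in[0,\infty]$. This gives a complete extended metric on $\R^\N/c_0$.

Fix $\epsilon>0$, and apply Theorem \ref{main} to the norm $\|\cdot\|_\infty/\epsilon$. We get a subgroup $V=\Sym(\N\setminus C)$, with $C$ finite, and a lift $f\colon V\to\R^\N$ of $z$ such that
\[
\|f(gh)-f(g)-g\cdot f(h)\|_\infty=O(\epsilon).
\]
Fix $x_0\notin C$. On the stabilizer of $x_0$ in $V$, the function $k\mapsto f(k)(x_0)$ is additive up to $O(\epsilon)$. Every element of this stabilizer is a commutator, so the function is $O(\epsilon)$. For $x\notin C$, choose $g_x\in V$ with $g_x(x_0)=x$ and put $u_\epsilon(x)=f(g_x)(x)$. Let $u_\epsilon=0$ on $C$. If $g\in V$, $x\notin C$ and $y=g(x)$, then $gg_x=g_yk$ for some $k\in V$ that fixes $x_0$. Evaluating $f$ on both sides at $y$ gives
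\[
f(g)(y)=u_\epsilon(y)-u_\epsilon(x)+O(\epsilon).
\]
Hence, for $g\in V$,
\begin{equation}\label{near}
\|z(g)-(u_\epsilon-g\cdot u_\epsilon)\|_*=O(\epsilon).
\end{equation}
The finitely supported permutations have finite order and act trivially on the torsion-free group $\R^\N/c_0$. So $z$ vanishes on them, and (\ref{near}) holds for all $g\in S_\infty$.

If $\|g\cdot w-w\|_*\leq\epsilon$ for all $g\in S_\infty$, then $w$ is within $\|\cdot\|_*$-distance $\epsilon$ of a constant. So, after adding constants, the $u_{2^{-k}}$ converge modulo $c_0$ to some $u$. By (\ref{near}), $g\mapsto(u-g\cdot u,g)$ is a splitting of $E$.
\end{proof}

\section{Extensions under the continuum hypothesis}

\subsection{Coherent families}
Let $\hat A$ be a Polish $G$-module, and let $A\subseteq\hat A$ be a submodule. Suppose that $A$ is a separable Banach space on which $G$ acts continuously by isometries, and that the inclusion is continuous. For $F\subseteq G$, say that $w\in\hat A$ is {\it $F$-invariant modulo $A$} if $g\cdot w-w\in A$ for all $g\in F$. The following construction is modeled on those in \cite{pw} and \cite{farah}.

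\begin{prop}\label{coherent}
Assume {\rm CH}, and let $G$ have the automatic continuity property. Suppose that, for some $t\in G$, the following hold.

(i) For every countable $\Gamma\leq G$, some $w\in\hat A$ is $\Gamma$-invariant, but not $G$-invariant, modulo $A$.

(ii) Let $F\subseteq G$ be finite with $t\in F$, let $w$ be $F$-invariant modulo $A$, and let $\epsilon>0$. Then every neighborhood of $0$ in $\hat A$ contains some $w'\in w+A$ with $\|g\cdot w'-w'\|\leq\epsilon$ for all $g\in F$.

Then $G$ has an extension by $A$ that is not Polish.
\end{prop}

\begin{proof}
By CH and (i), $G$ is the union of a continuous increasing chain $(\Gamma_\alpha)_{\alpha<\omega_1}$ of countable subgroups with $t\in\Gamma_0$, for which there are elements $w_\alpha$ that are $\Gamma_\alpha$-invariant, but not $\Gamma_{\alpha+1}$-invariant, modulo $A$. We define $u_\eta\in\hat A$, for $\eta\in2^{<\omega_1}$, such that $u_\eta-u_{\eta\restriction\alpha}$ is always $\Gamma_\alpha$-invariant modulo $A$.

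Let $u_\emptyset=0$. If $\eta$ has length $\alpha$, let $u_{\eta0}=u_\eta$ and $u_{\eta1}=u_\eta+w_\alpha$. Suppose that $\eta$ has limit length $\gamma$. Choose $\alpha_n\uparrow\gamma$, and increasing finite sets $F_n\subseteq\Gamma_{\alpha_n}$ that contain $t$ and exhaust $\Gamma_\gamma$. Apply (ii) to $u_{\eta\restriction\alpha_{n+1}}-u_{\eta\restriction\alpha_n}$, $F_n$ and $2^{-n}$, to obtain elements $w'_n$ that are so small that
\[
u_\eta=u_{\eta\restriction\alpha_0}+\sum_nw_n'
\]
converges in $\hat A$. Modulo $A$, we have $u_\eta-u_{\eta\restriction\alpha_m}=\sum_{n\geq m}w'_n$. For $g\in\Gamma_{\alpha_m}$, the series $\sum_{n\geq m}(g\cdot w'_n-w'_n)$ converges absolutely in $A$. So $u_\eta$ is as required.

Each $\eta\in2^{\omega_1}$ now determines a cocycle $z_\eta\colon G\to\hat A/A$, by
\[
z_\eta(g)=g\cdot u_{\eta\restriction\alpha}-u_{\eta\restriction\alpha}+A\quad\text{for }g\in\Gamma_\alpha.
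\]
If two branches first differ at $\alpha$, their cocycles differ on $\Gamma_{\alpha+1}$. So the groups
\[
E_\eta=\{(b,g)\in\hat A\rtimes G:b+A=z_\eta(g)\}
\]
are $2^{\aleph_1}$ distinct subgroups of $\hat A\rtimes G$, and each is an extension of $G$ by $A$. If $E_\eta$ is Polish, its inclusion into $\hat A\rtimes G$ is continuous by Lemma \ref{relative}, so $E_\eta$ is an analytic set. But there are only $\aleph_1$ analytic sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ch}]
Let $\rho$ be a bounded, left-invariant, compatible metric on $G$. Let $B$ be the uniformly closed unital algebra of real functions on $G$ generated by the functions $\rho(\cdot,h)$, $h\in G$. It is separable, and $G$ acts on it continuously and isometrically by left translation. Put $\hat A=B^\N$ and $A=c_0(B)$. To get (ii), replace sufficiently many initial coordinates of $w$ by $0$.

For (i), let $\Gamma$ be countable. As $G$ is not discrete, there is a $g\notin\Gamma$. Exhaust $\Gamma$ by increasing finite symmetric sets $F_n$, and let $\ell_n$ be the word length with respect to $F_n$. Choose $\epsilon_n>0$ such that $\rho(g,h)\geq\epsilon_n$ whenever $\ell_n(h)\leq n$. For $n\geq1$, put
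\[
w_n(x)=\max_{h\in\langle F_n\rangle}\Big(1-\frac{\ell_n(h)}n\Big)_+\Big(1-\frac{\rho(x,h)}{\epsilon_n}\Big)_+.
\]
Only finitely many $h$ contribute, so $w_n\in B$. We have $\|f\cdot w_n-w_n\|\leq1/n$ for $f\in F_n$. On the other hand, $\|g\cdot w_n-w_n\|\geq1$, because $w_n(1)=1$ and $w_n(g)=0$. So $w=(w_n)$ witnesses (i).

\medskip
Now let $G=S_\infty$, $A=c_0$ and $\hat A=\R^\N$, and let $t$ be a permutation with a single orbit. For (i), enumerate $\Gamma\cup\{t\}$ as $g_1,g_2,\dots$. Join each $x\in\N$ to $g_k(x)$ by an edge of length $k$, and let $\ell(x)$ be the distance from $x$ to $0$. Balls are finite, so $w=\sqrt\ell$ tends to infinity and is $\Gamma$-invariant modulo $c_0$. Being unbounded, it is not $S_\infty$-invariant modulo $c_0$.

For (ii), let $\ell(x)$ be the distance from $x$ to $0$ in the graph with edges $\{y,g(y)\}$, $g\in F$. This graph is connected and locally finite. The increments of $w$ along its edges tend to $0$, so $w(x)=o(\ell(x))$. Choose $r$ so large that $w$ varies by at most $\epsilon$ along every edge that has an endpoint with $\ell>r$. Let $w'(x)$ be the median of
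\[
-\epsilon(\ell(x)-r)_+,\qquad w(x),\qquad\epsilon(\ell(x)-r)_+.
\]
Then $w'$ agrees with $w$ off a finite set and varies by at most $\epsilon$ along every edge. It vanishes where $\ell\leq r$, so it lies in any given neighborhood of $0$ once $r$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{indep}]
All four statements hold in the Cohen model, by Theorem \ref{cohen} and Propositions \ref{star} and \ref{split}. All four fail under CH, by Theorem \ref{ch} and the fact that split extensions are Polish.
\end{proof}

\subsection{Concluding remarks}
Kechris and Rosendal \cite{kr} contrast two approaches to large automorphism groups, one through moieties and one through genericity. For homomorphisms either approach yields automatic continuity. For extensions we have needed both, together with a set-theoretic hypothesis. Theorem \ref{example} shows that genericity alone is not enough, and Theorem \ref{ch} shows that no condition on the group can replace the set theory. Our positive results are limited to degree two and to the groups treated above, and they do not decide whether automatic continuity of homomorphisms can itself be independent of ZFC.

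\subsection{Some questions}
\begin{enumerate}
\item[(1)] Do Theorems \ref{zfc} and \ref{cohen} hold for the automorphism group of the random graph, for $U(\ell_2)$, or for homeomorphism groups of compact manifolds?
\item[(2)] Is it consistent that the abstract and the measurable cohomology of $S_\infty$ agree in all degrees, for all Polish modules?
\item[(3)] Does the conclusion of Theorem \ref{cohen} follow from the open coloring axiom?
\item[(4)] Is there a Polish group for which the automatic continuity property is independent of ZFC?
\end{enumerate}

\end{document}
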